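\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{exam}{Example}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\ov}{\overline}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\dC}{\mathbb{C}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\Ind}{\mathrm{Ind}\,}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\epf}{\hfill$\Box$\medskip}

\title{Cyclic Decompositions of Unbounded Representations of $*$-Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

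\begin{abstract}
Let $\pi$ be a $*$-representation of a countably generated $*$-algebra. Suppose that its restriction to some $*$-subalgebra is standard, that is, closed with all Hermitian elements essentially self-adjoint. We prove that $\pi$ is a direct sum of cyclic self-adjoint representations, and that $\pi$ is cyclic if and only if its von Neumann algebra has a cyclic vector. This extends theorems of Powers for commutative algebras and of Savchuk and Schm\"udgen for graded algebras with commutative unit component. Neither a grading nor commutativity is needed. In the graded case we also remove the countability assumptions from the inducibility criterion and from the Mackey bijection. Examples show that countable generation cannot be dropped from the main theorem and that ``standard'' cannot be weakened to ``self-adjoint'': the algebra $\dC[x_1,x_2]$ has an irreducible self-adjoint representation which is not cyclic.
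\end{abstract}

\maketitle

\section{Introduction}

Every bounded $*$-representation of a unital $*$-algebra is a direct sum of cyclic ones. For unbounded representations the usual argument breaks down, because the subrepresentation generated by a vector need not be a direct summand. R.T. Powers \cite{pow} introduced self-adjoint representations, whose direct summands correspond to the projections of a von Neumann algebra. He also proved that an integrable representation of a \emph{commutative} $*$-algebra with metrizable graph topology is cyclic as soon as its von Neumann algebra is (see \cite{s1}, 9.2.1). I. Ikeda and A. Inoue \cite{ii} split an arbitrary closed representation into a direct sum of cyclic self-adjoint representations and a remainder which contains none of them. The problem is to decide when the remainder vanishes.

Y. Savchuk and K. Schm\"udgen \cite{ss} treated group graded $*$-algebras $\cA=\oplus_{g\in G}\cA_g$ for which $\cA_e$ is commutative and has a locally compact space of positive characters. They proved that a well-behaved representation with metrizable graph topology is a direct sum of cyclic ones, and that it is cyclic if and only if its von Neumann algebra is (\cite{ss}, Propositions 21 and 22). They regard this decomposition as probably their deepest result and base their theory of induction on it. A further condition on characters assumed in \cite{ss} holds automatically, as P.A. Dowerk and Savchuk \cite{ds} observed. R. Meyer \cite{me} has since extended the inducing process to a theory of $C^*$-hulls, which covers locally bounded representations of $\cA_e$.

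The aim of this paper is to free the decomposition theorem from the grading and from commutativity. Our main result, Theorem \ref{thm_main}, reads as follows.

\medskip
\emph{Let $\pi$ be a $*$-representation of a countably generated $*$-algebra $\cA$ whose restriction to some $*$-subalgebra $\cB$ is standard. Then $\pi$ is a direct sum of cyclic self-adjoint representations, and $\pi$ is cyclic if and only if $\pi(\cA)''$ has a cyclic vector. If the Hilbert space is separable, a generic vector of the domain generates a direct summand.}
\medskip

For countably generated algebras, Powers' theorem is the case where $\cB=\cA$ is commutative, and the theorem of \cite{ss} belongs to the case where $\cB=\cA_e$ is commutative. The following example shows the difficulty which appears when there is no relation between $\cA$ and $\cB$.

\begin{exam}\label{exam_intro}
Let $\nu$ be the log-normal distribution on $(0,\infty)$, so that $\log t$ is a standard Gaussian variable. The function $\gamma(t)=\sin(2\pi\log t)$ satisfies Stieltjes' classical relations
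\begin{gather}\label{eq_stieltjes}
\int t^k\gamma(t)\,d\nu(t)=0,\qquad k=0,1,2,\dots
\end{gather}
For a nonempty set $I$, let $x$ be multiplication by $t$ in $l^2(I)\otimes L^2(\nu)$, and put $w_i=e_i\otimes1$ and $u_{ij}=\langle\cdot,w_j\rangle w_i$. Let $\cA$ be the $*$-algebra generated by $x$ and all $u_{ij}$ on the domain $\cap_k\cD(x^k)$. The graph topology is metrizable and the restriction to $\cB=\dC[x]$ is standard. An operator in the commutant acts as the same scalar on all $w_i$ and commutes with the bounded functions of $x$. Hence the representation is irreducible. For every vector $\varphi$ of the domain we have
$$\cA\varphi\subseteq\dC[x]\varphi+\textstyle\sum_j\dC[x]w_j.$$
If $I$ is uncountable, then some component $\varphi_i$ vanishes and $e_i\otimes\gamma$ is orthogonal to $\cA\varphi$. So there is no cyclic vector, and countable generation cannot be replaced by metrizability in the main theorem.

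If $I$ is countable, the theorem provides a cyclic vector. The usual argument with analytic vectors does not apply, since $u_{ij}$ maps them to multiples of $w_i$. Instead we approximate a function of $x$ applied to $w_i$ by a polynomial on a bounded interval. This causes a large error far out in the spectrum. We add to $\varphi$ a tiny multiple of a compactly supported approximation of this error. A second polynomial retrieves this piece from $\varphi$, and the error cancels. \hfill$\circ$
\end{exam}

Section \ref{sect_vec} sets up a Baire category argument, modelled on Birkhoff's transitivity theorem as it is used in linear dynamics \cite{bm}. Section \ref{sect_stand} treats standard representations of noncommutative algebras. In Section \ref{sect_up} we pass from a subalgebra to the whole algebra and prove the main theorem. Section \ref{sect_grad} returns to graded algebras, now with arbitrarily many generators. There we recover the full theorem of \cite{ss}, show that its metrizability assumption is superfluous for regular spectral measures, and remove the countability assumptions from the inducing process. Section \ref{sect_exam} contains two more counterexamples and a question which we leave open.

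It remains to fix the terminology, for which we follow \cite{s1} and \cite{ss}. All $*$-algebras are complex and unital, and subalgebras and representations respect the unit. Let $\pi$ be a $*$-representation of $\cA$ on a dense subspace $\cD$ of a Hilbert space $\cH$. We write $a\varphi$ for $\pi(a)\varphi$ and $\ov a$ for the closure of $\pi(a)$. The space $\cD$ always carries the \emph{graph topology}, given by the seminorms $\norm{a\varphi}$, $a\in\cA$. The representation is \emph{closed} if $\cD$ is complete, \emph{self-adjoint} if $\cD=\cap_a\cD(\pi(a)^*)$, and \emph{cyclic} if $\cA\varphi$ is dense in $\cD$ for some $\varphi\in\cD$. A \emph{direct sum} is the closure of an algebraic orthogonal sum. We call $\pi$ \emph{standard} if it is closed and $\ov h$ is self-adjoint for all $h=h^*\in\cA$. For commutative algebras this is also called \emph{integrable}. The restriction $\Res_\cB\pi$ to a $*$-subalgebra has the same domain $\cD$, so its closedness means that $\cB$ alone determines the domain. A set is \emph{residual} if it contains a dense $G_\delta$.

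We use Nelson's theorem on analytic vectors \cite{ne} and the following known facts.

\begin{enumerate}
\item[(F1)] If $\pi$ is closed and the seminorms $\norm{a\varphi}$, $a\in S$, are directed and generate the graph topology, then $\cD=\cap_{a\in S}\cD(\ov a)$ (\cite{s1}, 2.2). Hence $\pi$ is self-adjoint if all $\ov a$, $a\in S$, are self-adjoint. In particular, standard representations are self-adjoint.
\item[(F2)] Let $\pi$ be self-adjoint. The bounded operators which leave $\cD$ invariant and commute with $\pi(\cA)$ form a von Neumann algebra $\pi(\cA)'$, and each $\ov a$ is affiliated with $\pi(\cA)''$. The self-adjoint subrepresentations are precisely the direct summands $\pi\!\upharpoonright\! Q\cD$, where $Q\in\pi(\cA)'$ is a projection (\cite{pow}; \cite{s1}, 8.3).
\item[(F3)] If $\sigma$ is an integrable representation of a commutative $\cB$, then $\sigma(\cB)''$ is abelian and so leaves the domain invariant (\cite{s1}, 9.1).
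\item[(F4)] If a von Neumann algebra has a cyclic vector, its cyclic vectors are dense (Dixmier and Mar\'echal \cite{dm}).
\item[(F5)] A closed densely defined symmetric operator affiliated with a finite von Neumann algebra is self-adjoint. This goes back to Murray and von Neumann (\cite{mvn}, Chapter XVI).
\end{enumerate}

\section{Self-adjoint vectors}\label{sect_vec}

In this section $\pi$ is a self-adjoint representation of $\cA$ and $\cW=\pi(\cA)''$. For $\varphi\in\cD$, let $\cM_\varphi$ be the closure of $\cA\varphi$ in $\cD$. For $\varphi\in\cH$, let $P_\varphi\in\cW'$ be the projection onto the closure of $\cW\varphi$. Clearly $\cM_\varphi\subseteq P_\varphi\cD$ for $\varphi\in\cD$. We take the following name from \cite{ii}.

\begin{defn}
A vector $\varphi\in\cD$ is \emph{self-adjoint} for $\pi$ if the representation $\pi\!\upharpoonright\!\cM_\varphi$ is self-adjoint.
\end{defn}

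By (F2) this means that $\cM_\varphi=Q\cD$ for a projection $Q\in\cW'$, and then necessarily $Q=P_\varphi$. Note that strong convergence $x_\alpha\to x$ in $\cW'$ implies $x_\alpha v\to xv$ in $\cD$ for all $v\in\cD$, because $ax_\alpha v=x_\alpha av$.

\begin{lemma}\label{lemma_ideal}
$(i)$ For each closed linear subspace $\cM$ of $\cD$ there is a projection $R\in\cW'$ with $R\cD\subseteq\cM$ which dominates the range projection of every $x\in\cW'$ such that $x\cD\subseteq\cM$.

$(ii)$ The representation $\pi$ is a direct sum of cyclic representations if and only if the supremum of the projections $P_\varphi$, taken over all self-adjoint vectors $\varphi$, is $I$.
\end{lemma}
\pf $(i)$: The set $\{x\in\cW':x\cD\subseteq\cM\}$ is a strongly closed right ideal. Hence it equals $R\cW'$ for a projection $R$.

$(ii)$: Necessity is clear from (F2). For the converse, let $\varphi$ be self-adjoint and $Q\in\cW'$. Then $QP_\varphi\cD=Q\cM_\varphi\subseteq\cM_{Q\varphi}$, and the range projection of $QP_\varphi$ is $P_{Q\varphi}$. So $Q\varphi$ is self-adjoint by $(i)$. Now take a maximal family of nonzero self-adjoint vectors $\varphi_i$ with pairwise orthogonal $P_{\varphi_i}$, and put $Q=I-\sum P_{\varphi_i}$. If $Q\ne0$, then $Q\varphi\neq0$ for some self-adjoint $\varphi$, and $Q\varphi$ could be added to the family. Thus $Q=0$ and $\pi=\oplus_i\,\pi\!\upharpoonright\!\cM_{\varphi_i}$. \epf

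\emph{For the rest of this section, $\cA$ is countably generated and $\cH$ is separable.} Let $a_1,a_2,\dots$ span $\cA$ and put
$$t_0=1,\qquad t_n=1+t_{n-1}^2+a_n^*a_n,\qquad\norm\varphi_n=\norm{t_n\varphi}.$$
Since $\norm\varphi^2+\norm\varphi_{n-1}^2+\norm{a_n\varphi}^2=\langle t_n\varphi,\varphi\rangle\le\norm\varphi_n^2$, these norms increase and generate the graph topology. Thus $\cD$ is a separable Fr\'echet space. Its completion in $\norm\cdot_n$ is $\cH_n:=\cD(\ov{t_n})$. Define
$$d_n(\psi,v)=\inf_{a\in\cA}\norm{a\psi-v}_n,\qquad\psi\in\cD,\ v\in\cH_n.$$
A vector $v\in\cD$ lies in $\cM_\varphi$ if and only if $d_n(\varphi,v)=0$ for all $n$.

\begin{lemma}\label{lemma_generic}
There is a residual set $\Omega_\pi\subseteq\cD$ with the following property. If $\varphi\in\Omega_\pi$, $v\in\cH_n$ and $\inf_{\psi\in U}d_n(\psi,v)=0$ for every neighbourhood $U$ of $\varphi$, then $d_n(\varphi,v)=0$.
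\end{lemma}
\pf The function $d_n(\cdot,v)$ is an infimum of continuous functions, hence upper semicontinuous. So its points of continuity form a residual set. Let $\Omega_\pi$ be the intersection of these sets over all $n$ and all $v$ in a countable dense subset of $\cH_n$. Since $|d_n(\psi,v)-d_n(\psi,v')|\le\norm{v-v'}_n$, all functions $d_n(\cdot,v)$, $v\in\cH_n$, are continuous at the points of $\Omega_\pi$. \epf

This proof works for any increasing sequence of norms which generates the graph topology.

\begin{lemma}\label{lemma_semi}
$(i)$ If $\psi_k\to u$ in $\cD$ and $v\in P_u\cD$, then $P_{\psi_k}v\to v$ in $\cD$.

$(ii)$ If the self-adjoint vectors are dense in $\cD$, then every $\varphi\in\Omega_\pi$ is self-adjoint.
\end{lemma}
\pf For $x\in\cW$ we have $\norm{(I-P_{\psi_k})xu}\le\norm x\norm{u-\psi_k}$. Hence $P_{\psi_k}w\to w$ for all $w\in P_u\cH$. Taking $w=av$, $a\in\cA$, we obtain $(i)$. For $(ii)$, let $v\in P_\varphi\cD$ and choose self-adjoint vectors $\psi_k\to\varphi$. Since $P_{\psi_k}v\in\cM_{\psi_k}$, part $(i)$ gives $d_n(\psi_k,v)\to0$. So $d_n(\varphi,v)=0$ for all $n$. \epf

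We shall use twice the following observation. If $S\ge I$ is a self-adjoint operator affiliated with $\cW$, then
\begin{gather}\label{eq_PS}
P_{S^{-1}\xi}=P_\xi\qquad\mbox{for all }\xi\in\cH.
\end{gather}
Indeed, $S^{-1}\in\cW$. Conversely, if $E$ is the spectral measure of $S$, then the operators $SE([1,r])\in\cW$ map $S^{-1}\xi$ to $E([1,r])\xi$, which tends to $\xi$.

\begin{lemma}\label{lemma_cyc}
Let $Z$ be a central projection of $\cW$ such that $\cW Z$ has a cyclic vector in $Z\cH$. Then $\{\varphi\in\cD:P_\varphi\ge Z\}$ is residual in $\cD$.
\end{lemma}
\pf For $v\in Z\cH$ and $\varepsilon>0$, the set $O=\{\xi\in\cH:\mathrm{dist}(v,\cW\xi)<\varepsilon\}$ is open in $\cH$. By separability it suffices to show that $O\cap\cD$ is dense in $\cD$. Fix $u\in\cD$ and $n$. The operator $S=|\ov{t_n}|\geq I$ is affiliated with $\cW$ and maps $\cH_n$ isometrically onto $\cH$. By (F4) there are vectors $\xi$ arbitrarily close to $Su$ with $P_\xi\ge Z$. Then $S^{-1}\xi$ is close to $u$ in $\cH_n$, and it lies in $O$ by (\ref{eq_PS}). Since $O$ is open and $\cD$ is dense in $\cH_n$, we can replace $S^{-1}\xi$ by a vector of $O\cap\cD$. \epf

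\section{Standard representations}\label{sect_stand}

Throughout this section $\pi$ is a standard representation of a countably generated $*$-algebra $\cA$ on a separable Hilbert space, and $\cW=\pi(\cA)''$. If $k=k^*\in\cA$ and $\pi(k)\ge cI$ with $c>0$, we call $k$ \emph{strictly positive}. Then $k\cD$ is dense in $\cH$ and $\ov k^{\,-1}\in\cW$.

\begin{lemma}\label{lemma_res}
The operators $\ov k^{\,-1}$, where $k$ is strictly positive, span a weakly dense subspace of $\cW$.
\end{lemma}
\pf Let $\cJ$ be their weakly closed linear span. It contains $I$. Fix $h=h^*\in\cA$ and put $R(\lambda)=(\ov h-\lambda)^{-1}$ for $\lambda\notin\dR$. If $k$ is strictly positive, so is $k_1=(h-\bar\lambda)k(h-\lambda)$. Evaluating on $k_1\cD$ we find
$$\ov{k_1}^{\,-1}=R(\lambda)\,\ov k^{\,-1}R(\bar\lambda).$$
Hence $R(\lambda)yR(\bar\lambda)\in\cJ$ for all $y\in\cJ$.

Let $\omega$ be a weakly continuous functional which vanishes on $\cJ$, and let $\Pi$ be the open upper or lower half-plane. The holomorphic function $\omega(R(\lambda)yR(\mu))$ on $\Pi\times(-\Pi)$ vanishes for $\mu=\bar\lambda$, so it vanishes identically. Thus $R(\lambda)yR(\mu)\in\cJ$. As $\mu\to\infty$ along the imaginary axis, $-\mu R(\mu)\to I$ strongly. Therefore $R(\lambda)\cJ\subseteq\cJ$.

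It follows that $\cJ$ contains the von Neumann algebra generated by the resolvents of all Hermitian elements. This algebra is $\cW$, because an operator which commutes with all these resolvents leaves $\cD=\cap_h\cD(\ov h)$ invariant and so belongs to $\pi(\cA)'$. \epf

\begin{prop}\label{prop_stand}
Every vector $\varphi\in\Omega_\pi$ is self-adjoint.
\end{prop}
\pf Fix $n$ and an element $k_0=k_0^*\in\cA$ with $\pi(k_0)\ge I$. Put $k=t_nk_0t_n$. We first prove that
\begin{gather}\label{eq_kinv}
d_n(\varphi,\ov k^{\,-1}\varphi)=0.
\end{gather}
Fix $m$. For $\delta>0$ let $K=K_\delta$ be the closure of $\pi(k+\delta t_m^2)$. This is a self-adjoint operator with $K\geq I$, and
\begin{gather}\label{eq_dom}
\norm f_n^2+\delta\norm f_m^2\le\langle Kf,f\rangle\le\norm{Kf}^2
\end{gather}
for $f\in\cD$, hence for $f\in\cD(K)$.

Let $E$ be the spectral measure of $K$ and $\varepsilon>0$. Choose $r$ so large that $u=E([1,r])\varphi$ satisfies $\norm{K(u-\varphi)}<\varepsilon$. By the Weierstrass theorem there is a polynomial $q$ with $\norm{Kq(K)u-\varphi}<2\varepsilon$. Since $\pi$ is standard, $\cD$ is a core for every power of $K$. So we can replace $u$ by a vector $\psi\in\cD$ which satisfies the same two strict inequalities. Now $q(K)\psi\in\cA\psi$, and (\ref{eq_dom}) gives
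\begin{gather}\label{eq_approx}
\norm{\psi-\varphi}_m<\delta^{-1/2}\varepsilon,\qquad d_n(\psi,K_\delta^{-1}\varphi)<2\varepsilon.
\end{gather}

The operators $Y_\delta=\ov{t_n}K_\delta^{-1}$ and $Y=\ov{t_n}\,\ov k^{\,-1}$ are contractions, and
$$(Y-Y_\delta)kf=\delta Y_\delta t_m^2f\qquad\mbox{for }f\in\cD.$$
Since $k\cD$ is dense, $Y_\delta\to Y$ strongly as $\delta\to0$. In particular, $K_\delta^{-1}\varphi\to\ov k^{\,-1}\varphi$ in $\cH_n$. Choosing first $\delta$ and then $\varepsilon$ in (\ref{eq_approx}), we can make both $\norm{\psi-\varphi}_m$ and $d_n(\psi,\ov k^{\,-1}\varphi)$ as small as we like. As $m$ was arbitrary, Lemma \ref{lemma_generic} yields (\ref{eq_kinv}).

Let $L$ be the closure of $t_n\cA\varphi$ in $\cH$ and put $\eta=\ov{t_n}^{\,-1}\varphi$. Evaluating on $k\cD$ we see that $Y=\ov{k_0}^{\,-1}\ov{t_n}^{\,-1}$. So (\ref{eq_kinv}) says that $\ov{k_0}^{\,-1}\eta\in L$. By scaling, this holds for all strictly positive $k_0$. Lemma \ref{lemma_res} gives $\cW\eta\subseteq L$, and so $P_\varphi\cH\subseteq L$ by (\ref{eq_PS}). If $v\in P_\varphi\cD$, then $t_nv\in P_\varphi\cH\subseteq L$, that is, $d_n(\varphi,v)=0$. Since $n$ was arbitrary, $\cM_\varphi=P_\varphi\cD$. \epf

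\section{Passing from a subalgebra to the whole algebra}\label{sect_up}

We need a substitute for the compactly supported vectors of Example \ref{exam_intro}. For finite von Neumann algebras it comes from the technique of essentially dense subspaces of \cite{mvn}.

\begin{lemma}\label{lemma_finite}
Let $\sigma$ be a self-adjoint representation of a countably generated $*$-algebra $\cB$ on a dense subspace $\cD$ of a separable Hilbert space $\cH$. Suppose that $\cW=\sigma(\cB)''$ is finite. Then there are projections $p_j\uparrow I$ in $\cW$ such that $\cup_jp_j\cH$ is a dense subspace of $\cD$ which consists of self-adjoint vectors.
\end{lemma}
\pf Let $\tau$ be a faithful normal tracial state on $\cW$. Define $t_n\in\cB$ as in Section \ref{sect_vec}. The operators $\ov{t_n}$ are self-adjoint by (F5). Let $b_1,b_2,\dots$ be a sequence which spans $\cB$ and contains all $t_n$.

Fix $k,n$ and $\varepsilon>0$. Choose spectral projections $E$ of $|\ov{b_k}|$ and $F$ of $\ov{t_n}$, belonging to bounded intervals, such that $\tau(I-E)<\varepsilon/2$ and $\tau(I-F)<\varepsilon/2$. Let $N$ be the projection onto the kernel of $(I-F)\ov{b_k}E\in\cW$. Then $I-N$ is equivalent to a subprojection of $I-F$. Hence $q=E\wedge N$ satisfies
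$$\tau(I-q)<\varepsilon,\qquad q\cH\subseteq\cD(\ov{b_k}),\qquad\ov{b_k}\,q\cH\subseteq F\cH.$$
List the pairs $(k,n)$ in a sequence in which each of them occurs infinitely often. Let $q_i$ be the projection just constructed for the $i$-th pair and $\varepsilon=2^{-i}$. Put $p_j=\wedge_{i\ge j}q_i$. Then $\tau(I-p_j)\le2^{1-j}$, so $p_j\uparrow I$.

Let $\varphi\in p_j\cH$. Then $\varphi\in\cap_n\cD(\ov{t_n})=\cD$, and every vector of $\cB\varphi$ lies in a bounded spectral subspace of each $\ov{t_n}$. By Nelson's theorem, $\sigma(t_n)\!\upharpoonright\!\cB\varphi$ is essentially self-adjoint in the Hilbert space spanned by $\cB\varphi$. So $\varphi$ is self-adjoint by (F1).

Finally, $\cup_jp_j\cH$ is dense in $\cH$ and invariant under $\cW'$. The closure of the restriction of $\sigma(t_n)$ to this space is therefore affiliated with $\cW$. By (F5) it is self-adjoint, so it equals $\ov{t_n}$. Thus $\cup_jp_j\cH$ is dense in each $\cH_n$, and hence in $\cD$. \epf

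The next theorem shows that the density of self-adjoint vectors survives any countable enlargement of the algebra on the same domain.

\begin{thm}\label{thm_up}
Let $\pi$ be a $*$-representation of a countably generated $*$-algebra $\cA$ on a separable Hilbert space, and let $\cB$ be a $*$-subalgebra. Suppose that $\sigma=\Res_\cB\pi$ is self-adjoint and that its self-adjoint vectors are dense in $\cD$. Then $\pi$ is self-adjoint and its self-adjoint vectors form a residual subset of $\cD$.
\end{thm}
\pf We have $\cap_{a\in\cA}\cD(\pi(a)^*)\subseteq\cap_{b\in\cB}\cD(\pi(b)^*)=\cD$, so $\pi$ is self-adjoint. Both algebras have at most countable dimension. Hence both graph topologies are Fr\'echet topologies on $\cD$, and they coincide by the open mapping theorem. We use the norms $\norm\cdot_n$ coming from $\cB$. The symbols $\cM_\varphi$ and $d_n$ refer to $\pi$. Put $\cW=\sigma(\cB)''$, and let $Q_\varphi$ be the projection onto the closure of $\cW\varphi$.

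We begin with an observation. Let $U\subseteq\cD$ be open and $u'\in U$. Then
\begin{gather}\label{eq_reach}
\inf_{\psi\in U}d_n(\psi,v)=0\quad\mbox{for all $v$ in the linear span of }\cA\,Q_{u'}\cD.
\end{gather}
Indeed, write $v=\sum_ic_iv_i$ with $c_i\in\cA$ and $v_i\in Q_{u'}\cD$. Choose vectors $\psi_k\to u'$ which are self-adjoint for $\sigma$. Then $\sum_ic_iQ_{\psi_k}v_i$ belongs to $\cM_{\psi_k}$, and it tends to $v$ by Lemma \ref{lemma_semi}$(i)$.

Let $Z$ be the central projection of $\cW$ such that $\cW Z$ is properly infinite and $\cW(I-Z)$ is finite. If $Z\neq0$, then $\cW Z$ has the cyclic vector $\sum_i2^{-i}s_i\xi_i$. Here the $s_i\in\cW Z$ are isometries of $Z\cH$ with orthogonal ranges, and $(\xi_i)$ is dense in the unit ball of $Z\cH$. By Lemmas \ref{lemma_generic}--\ref{lemma_cyc}, the vectors $\varphi\in\Omega_\pi$ which are self-adjoint for $\sigma$ and satisfy $Q_\varphi\ge Z$ form a residual set. Fix such a vector $\varphi$. We show that it is self-adjoint for $\pi$.

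Apply Lemma \ref{lemma_finite} to $\sigma\!\upharpoonright\!(I-Z)\cD$ to obtain projections $p_j\uparrow I-Z$ in $\cW$. By the closed graph theorem, each $p_j$ maps $\cH$ continuously into $\cD$. The main step is to prove that
\begin{gather}\label{eq_inv}
p_ja\varphi\in\cM_\varphi\qquad\mbox{for all $j$ and all }a\in\cA.
\end{gather}
Fix $n$, $\varepsilon>0$ and an open neighbourhood $U$ of $\varphi$. We make four successive choices.

First, since $\cup_mp_m\cH$ is dense in $(I-Z)\cD$, there are $m\ge j$ and $\eta\in p_m\cH$ such that $u=Z\varphi+\eta$ lies in $U$ and $y=au$ satisfies
$$\norm{p_jy-p_ja\varphi}_n<\varepsilon.$$

Second, $p_my$ is self-adjoint for $\sigma$, and $p_jy=p_jp_my\in Q_{p_my}\cD$. So there is $b\in\cB$ with
$$\norm{bp_my-p_jy}_n<\varepsilon.$$

Third, approximate $(I-Z)y$ in $\cD$ by vectors $y'\in p_l\cH$, $l\geq m$. Then $y'-p_my'$ approximates $(I-Z)y-p_my$. So there are $l\geq m$ and $e\in(p_l-p_m)\cH\subseteq\cD$ with
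$$\norm{b\big((I-Z)y-p_my-e\big)}_n<\varepsilon.$$

Fourth, choose $\delta>0$ so small that $u'=u+\delta e\in U$.

We have $(Z+p_m)u'=u$ and $(I-Z-p_m)u'=\delta e$. Moreover $Zu'=Z\varphi$, so that $Q_{u'}\ge Z$. Therefore $u$, $e$ and $Zy$ all belong to $Q_{u'}\cD$, and (\ref{eq_reach}) applies to
$$v=bau-bZy-be=b\big((I-Z)y-e\big).$$
The three inequalities above give $\norm{v-p_ja\varphi}_n<3\varepsilon$. Hence $\inf_{\psi\in U}d_n(\psi,p_ja\varphi)\le3\varepsilon$. Since $\varepsilon$, $U$ and $n$ were arbitrary, Lemma \ref{lemma_generic} yields (\ref{eq_inv}).

By continuity, $p_j\cM_\varphi\subseteq\cM_\varphi$. Let $R\in\cW'$ be the projection which Lemma \ref{lemma_ideal}$(i)$, applied to $\sigma$, assigns to $\cM_\varphi$. The space $Q_\varphi\cD$ is the closure of $\cB\varphi$, so $Z\le Q_\varphi\le R$. Let $w\in\cM_\varphi$. Then $p_jw$ lies in $\cM_\varphi$ and is self-adjoint for $\sigma$, so $Q_{p_jw}\le R$ in the same way. Hence $w=\lim_j(Zw+p_jw)\in R\cH$. This proves that $\cM_\varphi=R\cD$. Thus $\sigma\!\upharpoonright\!\cM_\varphi$ is self-adjoint, and so is $\pi\!\upharpoonright\!\cM_\varphi$. \epf

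We can now prove the main result. The Hilbert space is arbitrary.

\begin{thm}\label{thm_main}
Let $\pi$ be a $*$-representation of a countably generated $*$-algebra $\cA$. Suppose that $\Res_\cB\pi$ is standard for some $*$-subalgebra $\cB$. Then $\pi$ is self-adjoint and the following hold.
\begin{enumerate}
\item[$(i)$] The self-adjoint vectors are dense in $\cD$. They form a residual set if $\cH$ is separable.
\item[$(ii)$] $\pi$ is a direct sum of cyclic self-adjoint representations whose restrictions to $\cB$ are standard.
\item[$(iii)$] $\pi$ is cyclic if and only if $\pi(\cA)''$ has a cyclic vector. In this case the cyclic vectors of $\pi$ form a residual subset of $\cD$. In particular, $\pi$ is cyclic if it is irreducible.
\end{enumerate}
\end{thm}
\pf Self-adjointness follows as in Theorem \ref{thm_up}. The hypothesis clearly passes to direct summands.

$(i)$: For separable $\cH$, combine Proposition \ref{prop_stand} for $\Res_\cB\pi$ with Theorem \ref{thm_up}. In general, $\pi(\cA)''$ is countably generated. Indeed, by (F1) it is generated by the operators $(I+|\ov a|)^{-1}$ and the partial isometries in the polar decompositions of $\ov a$, where $a$ runs through all $a_n$ and $t_n$. So $P_u\cH$ is separable for each $u\in\cH$. For $u\in\cD$, the separable case applied to $\pi\!\upharpoonright\!P_u\cD$ shows that $u$ is a limit of self-adjoint vectors.

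$(ii)$ follows from $(i)$ and Lemma \ref{lemma_ideal}$(ii)$.

$(iii)$: If $\cM_\varphi=\cD$, then $P_\varphi=I$. Conversely, let $\pi(\cA)''$ have a cyclic vector. Then $\cH$ is separable. By $(i)$ and Lemma \ref{lemma_cyc} with $Z=I$, all $\varphi$ in a residual set satisfy $\cM_\varphi=P_\varphi\cD=\cD$. \epf

The special case $\cB=\dC[h]$ is easy to check in applications.

\begin{cor}\label{cor_h}
The conclusions of Theorem \ref{thm_main} hold if $\cA$ is countably generated and contains an element $h$ such that $\ov h$ is self-adjoint and $\cD=\cap_n\cD(\ov h^{\,n})$.
\end{cor}

For instance, this covers every countably generated $*$-algebra of operators on the Schwartz space which contains the harmonic oscillator. It also covers the smooth vectors of a unitary representation of a Lie group, with Nelson's Laplacian as $h$ (\cite{ne}; \cite{s1}, 10.2). Here the enveloping algebra may be enlarged by any countable $*$-invariant family of operators on this domain.

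The density of self-adjoint vectors is also preserved under increasing unions.

\begin{prop}\label{prop_limit}
Let $\cA$ be the union of an increasing sequence of countably generated $*$-subalgebras $\cA^{(k)}$, and let $\pi$ be a closed representation of $\cA$ on a separable Hilbert space. Suppose that each closure $\pi_k$ of $\Res_{\cA^{(k)}}\pi$ is self-adjoint and has a dense set of self-adjoint vectors. Then $\pi$ is self-adjoint and its self-adjoint vectors form a residual set. Hence $\pi$ is a direct sum of cyclic representations, and it is cyclic if and only if $\pi(\cA)''$ has a cyclic vector.
\end{prop}
\pf Since $\cD=\cap_k\cD(\pi_k)$, the representation $\pi$ is self-adjoint, and the increasing algebras $\pi_k(\cA^{(k)})''$ generate $\pi(\cA)''$. So the corresponding cyclic projections satisfy $P_\varphi^{(k)}\uparrow P_\varphi$.

Let $\varphi\in\Omega_\pi$ and $v\in P_\varphi\cD$. Fix $n$, $m$ and $\varepsilon>0$. For large $k$ we have $t_n,t_m\in\cA^{(k)}$ and
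$$\Vert v-P_\varphi^{(k)}v\Vert_n=\Vert(P_\varphi-P^{(k)}_\varphi)t_nv\Vert<\varepsilon.$$
By Lemma \ref{lemma_semi}$(i)$ for $\pi_k$, there are $\psi\in\cD(\pi_k)$ and $a\in\cA^{(k)}$ with $\norm{\psi-\varphi}_m<\varepsilon$ and $\norm{\pi_k(a)\psi-v}_n<2\varepsilon$. Since $\cD$ is dense in $\cD(\pi_k)$, we may take $\psi\in\cD$. Thus $d_n(\varphi,v)=0$ by Lemma \ref{lemma_generic}, and $\varphi$ is self-adjoint. The last assertions follow from Lemmas \ref{lemma_ideal} and \ref{lemma_cyc}. \epf

\section{Group graded $*$-algebras}\label{sect_grad}

In this section $G$ is any group and $\cA=\oplus_{g\in G}\cA_g$ is a $G$-graded $*$-algebra with commutative unit component $\cB=\cA_e$. No countability is assumed. In the spirit of \cite{me}, we call $\pi$ \emph{well-behaved} if $\Res_\cB\pi$ is integrable. The definition in \cite{ss} asks in addition for a covariant spectral measure on the positive characters of $\cB$. This additional property passes to direct summands (\cite{ss}, Proposition 19), so Theorem \ref{thm_grad} below applies to both notions.

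For homogeneous $a$ we have $\norm{a\varphi}^2=\langle a^*a\varphi,\varphi\rangle$ with $a^*a\in\cB$. Hence $\pi$ and $\Res_\cB\pi$ always have the same graph topology. Since $aa^*$ commutes with $\cB$, we also have
\begin{gather}\label{eq_comm}
ba\,(a^*a)=a\,(a^*ba)\qquad\mbox{for $b\in\cB$ and homogeneous $a$.}
\end{gather}

\begin{lemma}\label{lemma_grad}
Let $\pi$ be a closed representation of $\cA$. Let $\cD_0\subseteq\cD$ be a $\cB$-invariant subspace on which $\cB$ acts by an integrable representation, and suppose that $\cA\cD_0$ spans a dense subspace of $\cH$. Then $\pi$ is well-behaved.
\end{lemma}
\pf Let $b=b^*\in\cB$ and $f\in\cD_0$, and let $a$ be homogeneous. Put $s=a^*a$ and $w=a^*(b\pm i)a=a^*ba\pm is$. We use the functional calculus of the integrable representation on $\cD_0$, which leaves $\cD_0$ invariant by (F3). In this calculus $|s|\le|w|$. Let $F_N$ be the spectral projection of the set $\{|w|>1/N\}$, and put $f_N=w^{-1}F_Nf\in\cD_0$. By (\ref{eq_comm}),
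$$(b\pm i)asf_N=awf_N=aF_Nf.$$
Moreover,
$$\norm{af-aF_Nf}^2=\langle s(I-F_N)f,f\rangle\le\norm f^2/N.$$
So the ranges of $\pi(b)\pm i$ are dense, and $\ov b$ is self-adjoint. Finally, $\Res_\cB\pi$ is closed because $\pi$ is. \epf

A vector $\varphi\in\cD$ is called \emph{bounded} if $\sup_n\norm{b^n\varphi}^{1/n}<\infty$ for all $b\in\cB$.

\begin{thm}\label{thm_grad}
Let $\pi$ be well-behaved. If $\Res_\cB\pi$ is a direct sum of cyclic representations, then $\pi$ is a direct sum of cyclic well-behaved representations. This holds in each of the following cases.
\begin{enumerate}
\item[$(i)$] The graph topology is metrizable. Then $\pi$ is cyclic if and only if $\pi(\cA)''$ has a cyclic vector.
\item[$(ii)$] The bounded vectors are dense in $\cH$. This is true whenever $\Res_\cB\pi$ is given by a regular spectral measure on a space of characters of $\cB$.
\end{enumerate}
\end{thm}
\pf Put $\sigma=\Res_\cB\pi$, and let $Q_\varphi\leq P_\varphi$ be the projection onto the closure of $\sigma(\cB)''\varphi$. Suppose that $\varphi$ is self-adjoint for $\sigma$. Lemma \ref{lemma_grad}, applied to $\pi\!\upharpoonright\!\cM_\varphi$ and $\cD_0=Q_\varphi\cD$, shows that $\pi\!\upharpoonright\!\cM_\varphi$ is well-behaved. So $\varphi$ is self-adjoint for $\pi$. The first assertion now follows from Lemma \ref{lemma_ideal}$(ii)$.

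$(i)$: Let $\xi\in\cH$. By Powers' theorem (\cite{s1}, 9.2.1), $\sigma\!\upharpoonright\!Q_\xi\cD$ has a cyclic vector $\psi$. Thus $\psi$ is self-adjoint for $\sigma$ and $Q_\psi=Q_\xi$, so Lemma \ref{lemma_ideal}$(ii)$ applies to $\sigma$. If $\xi$ is cyclic for $\pi(\cA)''$, then $P_\psi=I$ and $\cM_\psi=\cD$. The converse is clear.

$(ii)$: If $\varphi$ is bounded, all vectors of $\cB\varphi$ are analytic for each Hermitian element of $\cB$. So $\varphi$ is self-adjoint for $\sigma$ (compare \cite{bh}), and Lemma \ref{lemma_ideal}$(ii)$ applies again. If $E$ is a regular spectral measure for $\sigma$, then the spaces $E(C)\cH$ with compact $C$ consist of bounded vectors, and their union is dense. \epf

Thus the decomposition theorem of \cite{ss} holds without metrizability under the customary convention that spectral measures on locally compact spaces are regular. With no assumption at all it fails, as Example \ref{exam_unc} will show. Its two applications in \cite{ss}, Propositions 23 and 24, nevertheless remain true.

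Let $H$ be a subgroup of $G$, let $p_H$ be the canonical projection of $\cA$ onto $\cA_H=\oplus_{h\in H}\cA_h$, and let $\rho$ be a $*$-representation of $\cA_H$. Recall from \cite{ss} that $\rho$ is \emph{inducible} if the form
$$\langle a\otimes f,a'\otimes f'\rangle_0=\langle\rho(p_H(a'^*a))f,f'\rangle$$
on $\cA\otimes_{\cA_H}\cD(\rho)$ is nonnegative. Then $\Ind\rho$ is the closure of the left action of $\cA$ on the quotient by the null space. For the locally bounded case of the next theorem, compare \cite{me}, Section 10.

\begin{thm}\label{thm_ind}
A well-behaved representation $\rho$ of $\cA_H$ is inducible if and only if $\rho(a^*a)\ge0$ for all homogeneous $a\in\cA$. In this case $\Ind\rho$ is well-behaved.
\end{thm}
\pf The condition is clearly necessary. Assume that it holds. Different cosets of $H$ give orthogonal subspaces. So it suffices to consider $\xi=\sum_{j=1}^ra_j\otimes f_j$, where the $a_j$ are homogeneous with degrees in one left coset. Then $a_i^*a_j\in\cA_H$. Put $c=\sum_ia_ia_i^*\in\cB$. For every $\zeta=\sum_ja_j\otimes v_j$ we have
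\begin{gather}\label{eq_cpos}
\langle c\zeta,\zeta\rangle_0=\sum_i\Big\Vert\sum_j\rho(a_i^*a_j)v_j\Big\Vert^2\ge0.
\end{gather}
Let $s_j=a_j^*a_j$ and $w_j=a_j^*ca_j$. We use the functional calculus of $\Res_\cB\rho$. In it $s_j\geq0$ by assumption, and $w_j\ge s_j^2$ by (\ref{eq_cpos}).

By (\ref{eq_comm}) we have $w_j^2=(a_j^*c^2a_j)s_j$. Hence $s_jv=0$ implies $w_jv=0$, and then $\rho(a_i^*a_j)v=0$ for all $i$ by (\ref{eq_cpos}). So the component of $f_j$ in $\ker s_j$ does not contribute to $\langle\xi,\xi\rangle_0$. This number depends continuously on the $f_j$ in the graph topology. We may therefore assume that, for some $N$, each $f_j$ lies in the spectral subspace $\{s_j\ge1/N,\ w_j\le N\}$.

On this subspace $\omega_j=w_js_j^{-1}$ is bounded, positive and invertible. For vectors $v\in\cD(\rho)$ of this subspace, (\ref{eq_comm}) gives $ca_j\otimes v=a_j\otimes\omega_jv$. Hence $q(c)\xi=\sum_ja_j\otimes q(\omega_j)f_j$ for every polynomial $q$. Choose real polynomials $q_l$ such that $tq_l(t)^2\to1$ uniformly on a compact interval in $(0,\infty)$ which contains the spectra of all $\omega_j$. Then
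$$\langle\xi,\xi\rangle_0=\lim_l\langle cq_l(c)^2\xi,\xi\rangle_0=\lim_l\langle cq_l(c)\xi,q_l(c)\xi\rangle_0\ge0$$
by (\ref{eq_cpos}). Thus $\rho$ is inducible. The last assertion is Lemma \ref{lemma_grad} with $\cD_0=[1\otimes\cD(\rho)]$. \epf

The Mackey bijection of \cite{ss}, Theorem 5, now follows by the usual argument for an arbitrary group and an arbitrary character space. Let $\chi$ be a character of $\cB$ with $\chi(a^*a)\geq0$ for all homogeneous $a$. If $\chi(a^*a)\ne0$ for some $a\in\cA_g$, put $\chi^g(b)=\chi(a^*ba)/\chi(a^*a)$. This defines a partial action of $G$ on the set of such characters (\cite{ss}, Proposition 13). Let $H$ be the stabilizer of $\chi$.

\begin{cor}\label{cor_mackey}
Up to unitary equivalence, induction is a bijection from the bounded $*$-representations $\rho$ of $\cA_H$ with $\rho(b)=\chi(b)I$, $b\in\cB$, onto the well-behaved representations $\pi$ of $\cA$ whose Hilbert space is spanned by the joint eigenspaces of $\cB$ for the characters $\chi^g$. The commutants of $\rho$ and $\Ind\rho$ are isomorphic.
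\end{cor}
\pf Let $\pi$ be as stated. Its eigenspaces $\cH_{\chi^g}\subseteq\cD$ are closed in $\cH$. The projections onto them lie in $\pi(\cB)'$ and add up to $I$, so these spaces span a dense subspace of $\cD$. Let $a\in\cA_g$. If $\chi(a^*a)=0$, then $a\cH_\chi=0$. Otherwise (\ref{eq_comm}) gives $a\cH_\chi\subseteq\cH_{\chi^g}$ and $a^*\cH_{\chi^g}\subseteq\cH_\chi$. As $aa^*$ acts on $\cH_{\chi^g}$ as the scalar $\chi(a^*a)$, we get $a\cH_\chi=\cH_{\chi^g}$. In particular, $\cH_\chi$ carries a representation $\rho$ of $\cA_H$. Different cosets give different characters, so $[a\otimes v]\mapsto av$ extends to a unitary equivalence of $\Ind\rho$ and $\pi$.

Conversely, given $\rho$, the representation $\Ind\rho$ exists and is well-behaved by Theorem \ref{thm_ind}. For $a\in\cA_g$, the vector $[a\otimes v]$ is zero or an eigenvector for $\chi^g$. So $\Ind\rho$ is of the stated kind, and its eigenspace for $\chi$ is $[1\otimes\cH_\rho]$, which recovers $\rho$. Restriction to this eigenspace is an injective $*$-homomorphism of the commutants. It is onto, since each unitary $u\in\rho(\cA_H)'$ is the restriction of $[a\otimes v]\mapsto[a\otimes uv]$. \epf

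\section{Further examples}\label{sect_exam}

It is natural to hope that every self-adjoint representation of a finitely generated $*$-algebra is a direct sum of cyclic ones. This is false even in the commutative case. So ``standard'' cannot be replaced by ``self-adjoint'' in Theorem \ref{thm_main}, nor ``integrable'' by ``self-adjoint'' in the theorem of \cite{ss}.

\begin{exam}\label{exam_cusp}
\textit{(A self-adjoint representation of $\dC[x_1,x_2]$.)} In $L^2(0,\pi)$ consider the operator $P=-i\,d/dt$ and the domain
$$\cD=\{f\in C^\infty[0,\pi]:\ f^{(j)}(0)=f^{(j)}(\pi)=0\ \mbox{for all}\ j\ge1\}.$$
Put $\rho(x_1)=P^2$ and $\rho(x_2)=P^3$. For a polynomial $a$, the operator $\rho(a)-a(0,0)I$ is a linear combination of the powers $P^n$ with $n\ge2$, and all these powers occur. They leave $\cD$ invariant. The boundary terms of $\langle P^nf,v\rangle-\langle f,P^nv\rangle$ are multiples of $f^{(j)}\ov{v^{(n-1-j)}}$, and they vanish for $f,v\in\cD$ and $n\ge2$. So $\rho$ is a $*$-representation. The constant functions form a direct summand. Let $\rho_1$ be the complementary summand, with domain $\cD_1=\{f\in\cD:\int f\,dt=0\}$.

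\begin{prop}
The representation $\rho_1$ is self-adjoint and irreducible, but not cyclic. Hence it is not a direct sum of cyclic representations.
\end{prop}
\pf Let $v$ belong to the domains of all adjoints $\rho(a)^*$. Testing with $C_c^\infty(0,\pi)$ shows that $v^{(n)}\in L^2$ for all $n\geq2$, so $v\in C^\infty[0,\pi]$. For $f\in\cD$ the boundary terms reduce to
$$f(\pi)\ov{v^{(n-1)}(\pi)}-f(0)\ov{v^{(n-1)}(0)},$$
and this must vanish for all $n\geq2$. As $f(0)$ and $f(\pi)$ are arbitrary, $v\in\cD$. Thus $\rho$ and $\rho_1$ are self-adjoint.

For $n\geq2$, the closure of $P^n\!\upharpoonright\!\cD$ has the domain
$$\cD^{(n)}=\{f\in H^n(0,\pi):f'\in H_0^{n-1}(0,\pi)\}.$$
This is seen by approximating $f'$ by test functions. In particular, the closure of $\rho(x_1)$ is the Neumann Laplacian. Its eigenvalues are simple, with eigenfunctions $c_n(t)=\cos nt$. So a projection $Q$ in the commutant of $\rho$ satisfies $Qc_n=q_nc_n$ for some scalars $q_n$.

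Let $n,m\ge1$ have the same parity. Then $f=n^{-2}c_n-m^{-2}c_m$ lies in $\cD^{(4)}$. Hence $Qf\in\cD^{(4)}$, and $0=(Qf)''(0)=q_m-q_n$. So $Q$ acts as a scalar $q_+$ on the functions of mean zero which are symmetric about $\pi/2$, and as a scalar $q_-$ on the antisymmetric functions. Take a nonzero symmetric test function $f$ of mean zero. Then $P^3f$ is nonzero and antisymmetric, and $QP^3f=P^3Qf$ gives $q_-=q_+$. Thus $\rho_1$ is irreducible.

The map $\Lambda f=(f(0),f(\pi))$ is a continuous surjection of $\cD_1$ onto $\dC^2$, and $\Lambda\rho_1(a)f=a(0,0)\Lambda f$. So $\Lambda$ maps each space $\cM_f$ into a line, and $\cM_f\neq\cD_1$. \hfill$\Box\ \circ$
\end{exam}

Example \ref{exam_intro} showed that Theorem \ref{thm_main} needs countable generation even when the graph topology is metrizable. Without metrizability the decomposition fails already for integrable representations of commutative algebras.

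\begin{exam}\label{exam_unc}
\textit{(Uncountably many variables.)} Let $I$ be uncountable, let $\cB=\dC[x_i:i\in I]$, and let $\nu$ and $\gamma$ be as in Example \ref{exam_intro}. Let $\cH$ be the $L^2$-space of the product measure $\nu^{\otimes I}$. The algebra $\cB$ acts by multiplication on
$$\cD=\{f\in\cH:bf\in\cH\ \mbox{for all}\ b\in\cB\}.$$
This representation $\sigma$ is integrable, and the constant function $1$ is cyclic for $\sigma(\cB)''$.

Let $0\ne\varphi\in\cD$. Then $\varphi$ depends on only countably many coordinates. Let $x_i$ be a coordinate on which it does not depend. The vector $\gamma(x_i)\varphi$ is nonzero and belongs to $P_\varphi\cH$. By (\ref{eq_stieltjes}) and Fubini's theorem it is orthogonal to $\cB\varphi$. So $\varphi$ is not self-adjoint. Hence $\sigma$ has no nonzero cyclic direct summand. \hfill$\circ$
\end{exam}

\noindent\textbf{Remark.} One case between Theorem \ref{thm_main} and Example \ref{exam_cusp} remains open. Let $\pi$ be a closed representation of a countably generated $*$-algebra on a separable Hilbert space. Suppose only that the graph topology is generated by an increasing sequence of norms $\norm{t_n\varphi}$, where all powers of each $\pi(t_n)$ are essentially self-adjoint. We do not know whether $\pi$ must be a direct sum of cyclic representations.

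\end{document}
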